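\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{\bf Calabi--Yau hypersurfaces of infinite height\\
in every dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ and every $n\ge 2$, we construct a smooth Calabi--Yau
hypersurface of dimension $n$ in characteristic $p$ whose Artin--Mazur formal
group has infinite height. For $p>n+2$ the construction uses a squarefree binary
form with a power whose middle coefficients vanish. It gives families with
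asymptotically at least a quarter of the total number of moduli.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and an integer
$n\ge 2$, and put $d=n+2$. By a {\it Calabi--Yau hypersurface} of dimension $n$
we mean a smooth hypersurface $X\subset\bbP^{n+1}$ of degree $d$.
Artin and Mazur \cite{AM} attach to $X$ a one-dimensional formal group $\Phi_X$.
Its height $\hgt(X)\in\{1,2,\ldots\}\cup\{\infty\}$ is called the {\it height}
of $X$. It is infinite exactly when $\Phi_X$ is the formal additive group;
for $n=2$ this is supersingularity in the sense of Artin.

We study the following existence problem.
\begin{quote}
Given $n$ and $p$, is there a Calabi--Yau hypersurface of dimension $n$ and
infinite height in characteristic $p$?
\end{quote}

The case $n=2$ is classical. For odd $p$ one can take the quartic surface
$f(x_1,x_2)+f(x_3,x_4)=0$, where $z^2=f(x,y)$ is a supersingular curve of genus
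one. Such curves exist by Deuring \cite{Deuring}, and the relation between these
quartics and Kummer surfaces was studied by Inose \cite{Inose}.

For $n\ge 3$, counting parameters does not predict a positive answer.
The number of moduli is $h=h^{n-1,1}$. Van der Geer and Katsura \cite{GK} proved
that a finite height is at most $h+1$, and each increase of the height imposes
one equation. Infinite height is thus expressed by $h+1$ equations in $h$
parameters. See Ogus \cite{Ogus} for the geometry of the first of these equations.

Examples are known under congruence conditions. By \cite{GK}, the Fermat
hypersurface has infinite height if $p\nmid d$ and $p\not\equiv 1\pmod d$,
whereas it has height one if $p\equiv 1\pmod d$. Goto \cite{Goto} computed heights
of threefolds of Delsarte type. Equations of this type cannot answer the question,
because in each dimension they all have height one when $p$ is congruent to $1$
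modulo a suitable integer. Kawakami, Takamatsu and Yoshikawa \cite{KTY} gave
criteria that determine the height from a given equation, and Batubara, Garzella,
Huang and Mellberg \cite{BGHM} realized Newton polygons of hypersurfaces by
machine computation. To our knowledge, the problem has not been solved for all $p$
in any dimension $n\ge3$, even for quintic threefolds.

We solve it for all $n$ and $p$.

\begin{thm}\label{Main}
For every prime $p$ and every $n\ge 2$, there is a Calabi--Yau hypersurface of
dimension $n$ over $k$ of infinite height.
\end{thm}

Infinite height has the following consequences.

\begin{cor}\label{MainCor}
For every prime $p$ and every $n\ge2$, there are a power $q$ of $p$ and a smooth
hypersurface $X\subset\bbP^{n+1}$ of degree $n+2$ over $\F_q$ such that
$X\otimes\overline{\F}_p$ is not quasi-$F$-split and
\[
\#X(\F_{q^r})\equiv 1\pmod{q^r}\qquad\text{for all } r\ge1.
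\]
\end{cor}

The Ax--Katz theorem gives this congruence for all hypersurfaces of degree at most
$n+1$, so $n+2$ is the first degree in which it can fail.

Although the equations for infinite height are overdetermined, they have many
solutions.

\begin{thm}\label{Dimension}
Suppose that $p>d\ge 6$. The forms of degree $d$ in $d$ variables which define
Calabi--Yau hypersurfaces of infinite height include a locally closed set of
dimension at least
\[
\binom{2d-3}{d}-\binom{d}{3}.
\]
\end{thm}

The space of all forms has dimension $\binom{2d-1}{d}$, and changes of coordinates
account for $d^2$ parameters. Hence the proportion of the moduli reached in
Theorem \ref{Dimension} is at least $1/4-o(1)$ as $d\to\infty$, uniformly in $p>d$.

The proof runs as follows. In Section 2 we recall Stienstra's description of
$\Phi_X$ and derive two sufficient conditions for infinite height. The main one,
due to \cite{KTY}, asks that the $(p-2)$-th power of the equation lie in
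$(x_1^p,\ldots,x_d^p)$. Section 3 contains the new ingredient: for $p>d$ and
$N=\lfloor(2p+1)/d\rfloor$, there is a squarefree binary form $f$ of degree $d$
with $f^N\in(x^p,y^p)$. We find a solution without roots of high multiplicity by
a connectedness argument in projective space, and then deform it to a squarefree
solution. In Section 4 we show that two copies of $f$, in separate variables, are
enough to force infinite height, with one exception for quintics. That exception
and the primes $p\le d$ are handled by explicit equations. The use of sums of forms
in separate variables is familiar from Shioda--Katsura \cite{SK} and, for
Calabi--Yau hypersurfaces over $\mathbb{C}$, from Viehweg--Zuo \cite{VZ}.

We do not determine which finite heights occur in a given characteristic, nor
whether one can always take $q=p$ in Corollary \ref{MainCor}. We also note that,
for $n\ge3$, infinite height is weaker than the equality of all slopes of the
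middle cohomology.

\section{Heights of Calabi--Yau hypersurfaces}\label{SectionHeights}

This section translates infinite height into conditions on the defining equation.
Let $X$ be the Calabi--Yau hypersurface defined by a form
$F\in k[x_1,\ldots,x_d]$ of degree $d$, and put
\[
\m^{[p]}=(x_1^p,\ldots,x_d^p).
\]
Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$ and valuation
$v$ normalized by $v(p)=1$. Choose a form $\tilde F$ of degree $d$ over $W$ lifting
$F$, and let $\beta_j$ be the coefficient of $(x_1\cdots x_d)^{j-1}$ in
$\tilde F^{j-1}$. By a theorem of Stienstra \cite[Theorem 1]{Stienstra}, the series
\begin{equation}\label{Log}
\sum_{j\ge1}\frac{\beta_j}{j}\,\tau^j
\end{equation}
is the logarithm of a formal group law over $W$ whose reduction modulo $p$ is a
law for $\Phi_X$.

\begin{lem}\label{Divisibility}
If $v(\beta_{p^e})\ge e$ for all $e\ge1$, then $\hgt(X)=\infty$.
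\end{lem}

\begin{proof}
By Cartier's theorem on $p$-typical laws (cf.\ \cite[\S16.4]{Haz}), the law with
logarithm \eqref{Log} is isomorphic over $W$ to the law with logarithm
$\sum_{e\ge0}\beta_{p^e}\tau^{p^e}/p^e$. By assumption this series has
coefficients in $W$, and its linear coefficient is $\beta_1=1$. It is therefore an
isomorphism over $W$ onto the additive law.
\end{proof}

The next criterion was obtained in \cite{KTY} in the language of
quasi-$F$-splittings. We include a direct proof, which uses the expansion of the
Cartier operator employed by Beukers and Vlasenko \cite[\S3]{BV}.

\begin{prop}\label{Criterion}
If $F^{p-2}\in\m^{[p]}$, then $\hgt(X)=\infty$.
\end{prop}

\begin{proof}
For $A\in W[x_1,\ldots,x_d]$, let $c_e(A)$ be the coefficient of
$(x_1\cdots x_d)^{p^e-1}$ in $A$. We claim that
\begin{equation}\label{Claim}
v\bigl(c_e(A\tilde F^{p^e-j})\bigr)\ge e-\max(j-2,0)
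\qquad(e\ge0,\ 1\le j\le p^e)
\end{equation}
for every $A$ and for every lift $\tilde F$ of a form satisfying the hypothesis.
Taking $A=1$ and $j=1$ then gives the proposition, by Lemma \ref{Divisibility}.

We use induction on $e$, the case $e=0$ being trivial. Let $e\ge1$.
The case $j=1$ follows from the case $j=2$ on replacing $A$ by $A\tilde F$,
so let $j\ge2$. We may assume that $A$ is homogeneous of degree $d(j-1)$, since
its other homogeneous parts do not contribute.

Let $U$ be the $W$-linear operator which sends $\prod_i x_i^{pa_i+p-1}$ to
$\prod_i x_i^{a_i}$ and kills all other monomials. Then
\[
c_e=c_{e-1}\circ U,\qquad U\bigl(A\cdot B(x_1^p,\ldots,x_d^p)\bigr)=U(A)\,B .
\]
Write $\tilde F^p=\tilde F^\sigma(x_1^p,\ldots,x_d^p)+pE$ and put
$l=\lceil j/p\rceil$. Expanding
$\tilde F^{p^e-j}=\tilde F^{pl-j}(\tilde F^p)^{p^{e-1}-l}$, we obtain
\[
c_e(A\tilde F^{p^e-j})=\sum_{i=0}^{p^{e-1}-l}\binom{p^{e-1}-l}{i}\,p^i\,
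c_{e-1}\bigl(A_i\,(\tilde F^\sigma)^{p^{e-1}-l-i}\bigr),
\qquad A_i=U(A\tilde F^{pl-j}E^i).
\]
The induction hypothesis applies to $\tilde F^\sigma$, so the $i$-th term has
valuation at least
\begin{equation}\label{Term}
i+(e-1)-\max(l+i-2,0)=e-1+\min(i,2-l).
\end{equation}
If $j\ge3$, then $l\le j-1$ and $\min(i,2-l)\ge 3-j$, which proves \eqref{Claim}.
If $j=2$, then $l=1$, and \eqref{Term} equals $e$ for every $i\ge1$.
In the remaining term, $A\tilde F^{p-2}$ has degree $d(p-1)$, so $A_0$ is the
constant $c_1(A\tilde F^{p-2})$. This constant is divisible by $p$ because
$F^{p-2}\in\m^{[p]}$. Hence that term also has valuation at least $e$.
\end{proof}

For small primes we shall use equations of Delsarte type. The following lemma is
a form of the usual calculation with digit sums for such equations
(cf.\ \cite{GK} and \cite{Goto}). We write $\langle c\rangle$ for the fractional
part of a rational number $c$.

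\begin{lem}\label{Delsarte}
Suppose that $F=\sum_{i=1}^d x^{u_i}$, where the exponent vectors
$u_1,\ldots,u_d$ are linearly independent over $\mathbb{Q}$, and that
\[
(1,\ldots,1)=\sum_{i=1}^d\gamma_iu_i\qquad\text{with}\quad 0<\gamma_i<1.
\]
Put $L_j=\sum_i\langle p^j\gamma_i\rangle$. If $L_j\ge3$ for some $j\ge0$, then
$\hgt(X)=\infty$.
\end{lem}

\begin{proof}
Comparing degrees gives $\sum_i\gamma_i=1$. Take the lift with all coefficients
equal to $1$, and let $q=p^e$ with $e\ge1$. We have $\beta_q=0$ unless all the
numbers $(q-1)\gamma_i$ are integers. Assume that they are. Then
\[
\beta_q=\frac{(q-1)!}{\prod_i((q-1)\gamma_i)!}.
\]
The sum of the digits of $(q-1)\gamma_i$ in base $p$ is
$(p-1)\sum_{j=0}^{e-1}\langle p^j\gamma_i\rangle$, and that of $q-1$ is $(p-1)e$.
Legendre's formula for the valuation of a factorial therefore gives
\begin{equation}\label{Digits}
v(\beta_q)=\sum_{j=0}^{e-1}(L_j-1).
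\end{equation}

Every $\langle p^j\gamma_i\rangle$ is positive, and every $L_j$ is an integer.
The vector $\sum_i\langle p^j\gamma_i\rangle u_i$ has positive integer entries
with sum $dL_j$. If $L_j=1$, it must be $(1,\ldots,1)$, and then
$\langle p^j\gamma_i\rangle=\gamma_i$ for all $i$ by linear independence.

The sequence of vectors $(\langle p^j\gamma_i\rangle)_i$, $j\ge0$, is periodic,
and its least period $e_0$ divides $e$. We have just seen that $L_j\ge2$ for
$0<j<e_0$, and by assumption one of these values is at least $3$. Thus each period
contributes at least $e_0$ to \eqref{Digits}. Hence $v(\beta_q)\ge e$, and
Lemma \ref{Divisibility} applies.
\end{proof}

\section{Two propositions on binary forms}\label{SectionBinary}

Throughout this section we assume $p>d\ge4$, and we put
\begin{equation}\label{Nrho}
N=\left\lfloor\frac{2p+1}{d}\right\rfloor,\qquad \rho=2p-dN,
\qquad\text{so that}\quad -1\le\rho\le d-2 .
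\end{equation}
Our aim is to find a squarefree form $f\in k[x,y]$ of degree $d$ with
\begin{equation}\label{Gap}
f^N\in(x^p,y^p).
\end{equation}
Conditions of this kind govern the $F$-pure thresholds of binary forms.
They were studied in \cite{HNWZ} and \cite{SV}, where forms of small degree are
treated in detail.

If $\rho\ge2$, then \eqref{Gap} says that the coefficients of the $\rho-1$
monomials
\begin{equation}\label{Middle}
x^iy^{dN-i},\qquad p-\rho<i<p,
\end{equation}
in $f^N$ vanish. This happens trivially when $f^N$ is divisible by the $p$-th
power of a nonzero linear form. We call such an $f$ {\it degenerate}.
The degenerate forms, which include $0$, make up a closed set.

We shall use the following case of the connectedness theorem
\cite[Th\'eor\`eme 7.1]{Jou}, obtained by applying it to the Veronese embedding:
the common zero set in $\bbP^m$ of at most $m-1$ forms of the same positive degree
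is connected.

\begin{prop}\label{Existence}
Suppose that $\rho\ge2$. Then some nondegenerate form of degree $d$ satisfies
\eqref{Gap}.
\end{prop}

\begin{proof}
Write $d=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and consider the projective space
$\bbP^m$ of forms
\[
f=x^\epsilon g(x^2,y^2),\qquad \deg g=m .
\]
Every exponent of $x$ occurring in $f^N$ is congruent to $\epsilon N$ modulo $2$.
Among the $\rho-1$ consecutive exponents in \eqref{Middle}, at most
$\lfloor\rho/2\rfloor\le m-1$ have this parity. Hence the set $Y\subset\bbP^m$ of
solutions of \eqref{Gap} is defined by at most $m-1$ forms of degree $N$, and so
it is connected.

Consider the closed subsets
\[
Y_x=\{f\in\bbP^m: x^p\mid f^N\},\qquad Y_y=\{f\in\bbP^m: y^p\mid f^N\}
\]
of $Y$. They are disjoint because $dN<2p$. The inequalities $p>d-1$ and
$d-2\ge\rho$ give $p(d-2)\ge(d-1)\rho$, which is equivalent to $(d-1)N\ge p$.
Therefore $x^d\in Y_x$ and $x^\epsilon y^{2m}\in Y_y$, so both sets are nonempty.
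Since $Y$ is connected, it contains a point $f$ outside $Y_x\cup Y_y$.

Let $l$ be a linear factor of this $f$ which is proportional to neither $x$ nor
$y$. As $p$ is odd, $l(x,y)$ and $l(-x,y)$ are not proportional, and they have the
same multiplicity in $f$. So the multiplicity of $l$ in $f^N$ is at most
$dN/2<p$. The multiplicities of $x$ and $y$ in $f^N$ are less than $p$ by the
choice of $f$. Thus $f$ is nondegenerate.
\end{proof}

The form just found may have multiple roots. The second proposition separates
them. Its proof uses a Wronskian estimate of Mason--Stothers type; Monsky
\cite{Monsky} applied Mason's theorem to a related question on syzygies.

\begin{prop}\label{Squarefree}
Suppose that $\rho\ge2$, and let $Z$ be the set of nondegenerate forms of degree
$d$ satisfying \eqref{Gap}. Then the squarefree forms are dense in $Z$.
\end{prop}

\begin{proof}
The set $Z$ is defined by $\rho-1$ equations in an open subset of an affine space
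of dimension $d+1$. Each of its irreducible components therefore has dimension at
least $d+2-\rho$. We show that the forms in $Z$ with exactly $s<d$ distinct roots
make up a set of dimension at most $s+2-\rho$. This proves the proposition.

Fix positive integers $e_1,\ldots,e_s$ with $\sum_i e_i=d$ and $e_iN<p$ for all
$i$. Let $T$ be the smooth $2s$-dimensional variety of tuples $(l_1,\ldots,l_s)$
of nonzero, pairwise nonproportional linear forms. Put $R=k[x,y]/(x^p,y^p)$, and
consider
\[
\psi:T\longrightarrow R_{dN},\qquad
(l_1,\ldots,l_s)\longmapsto f^N,\quad\text{where } f=\prod_i l_i^{e_i}.
\]
Here $\dim R_{dN}=\rho-1$. We claim that the differential of $\psi$ is surjective
at every point of $\psi^{-1}(0)$.

Take such a point and put $L=l_1\cdots l_s$. Since the ideal $(x^p,y^p)$ is
invariant under linear changes of variables, we may assume that $y\nmid f$.
The differential sends a tuple $(\delta_1,\ldots,\delta_s)$ of linear forms to
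\[
\frac{f^N}{L}\sum_{i=1}^s e_iN\,\delta_i\,\frac{L}{l_i}.
\]
The integers $e_iN$ are nonzero in $k$, and the $L/l_i$ are a basis of the forms of
degree $s-1$. Hence the image of the differential is $(f^N/L)R_s$.

Suppose that this is a proper subspace of $R_{dN}$. Multiplication
$R_a\times R_{2p-2-a}\to R_{2p-2}\simeq k$ is a perfect pairing for each $a$.
So there is a nonzero form $H$ of degree $2p-2-dN=\rho-2$ with $H(f^N/L)R_s=0$.
Using the pairing once more, we get $Hf^N/L=0$ in $R$. We can thus write
\[
f^N=Ax^p+By^p,\qquad Hf^N/L=A_1x^p+B_1y^p
\]
with homogeneous $A,B,A_1,B_1$, where $A$ and $B$ have degree $p-\rho$. Then
\[
(HA-LA_1)x^p+(HB-LB_1)y^p=0 .
\]
Both expressions in parentheses have degree $p-2<p$, so they vanish.
In particular $L$ divides $HA$. If $s_1$ denotes the number of indices $i$ with
$l_i\nmid A$, it follows that
\begin{equation}\label{Upper}
s_1\le\deg H=\rho-2 .
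\end{equation}

Now set $y=1$, and denote differentiation in $x$ by a prime. From $f^N=Ax^p+B$
we obtain
\[
\Omega:=AB'-A'B=A\,(f^N)'-A'f^N .
\]
We have $A\ne0$ because $\deg f^N=2p-\rho>p-\rho$. If $\Omega$ were zero, then
$B/A$ would be a rational function of degree less than $p$ with zero derivative,
hence a constant $c^p$ with $c\in k$. This would give $f^N=A(x+c)^p$, contrary to
$e_iN<p$. So $\Omega\ne0$.

The first expression for $\Omega$ shows that
$\deg\Omega\le2(p-\rho)-2=dN-\rho-2$. The second shows that $\Omega$ vanishes to
order at least $e_iN-1$ at the root of $l_i$, and to order at least $e_iN$ if
$l_i\mid A$. Therefore $dN-s_1\le dN-\rho-2$, that is, $s_1\ge\rho+2$.
This contradicts \eqref{Upper}, and the claim follows.

By the claim, $\psi^{-1}(0)$ is empty or has dimension $2s-\rho+1$. Rescaling the
$l_i$ by constants $\lambda_i$ with $\prod_i\lambda_i^{e_i}=1$ does not change $f$.
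So every nonempty fiber of $\psi^{-1}(0)\to Z$ has dimension at least $s-1$, and
the image has dimension at most $s+2-\rho$. There are only finitely many choices
of $(e_1,\ldots,e_s)$, so the proof is complete.
\end{proof}

\begin{cor}\label{BinaryForm}
For $p>d\ge4$, there is a squarefree form $f\in k[x,y]$ of degree $d$ with
$f^N\in(x^p,y^p)$.
\end{cor}

\begin{proof}
If $\rho\le1$, then $dN\ge2p-1$, and every form of degree $dN$ lies in
$(x^p,y^p)$. If $\rho\ge2$, combine Propositions \ref{Existence} and
\ref{Squarefree}.
\end{proof}

\section{Proofs of the main results}\label{SectionProof}

We first treat the primes $p>d$, keeping the notation \eqref{Nrho}.
Call a form {\it nonsingular} if its partial derivatives have no common zero
other than the origin. Since $p\nmid d$, Euler's identity shows that a squarefree
binary form of degree $d$ is nonsingular. A sum of nonsingular forms in disjoint
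sets of variables is nonsingular, and so defines a smooth hypersurface.

\begin{lem}\label{Sums}
Suppose that $p>d$, and let $f$ be as in Corollary \ref{BinaryForm}.
\begin{enumerate}
\item[\rm(1)] Let $G\in k[x_3,\ldots,x_d]$ be a nonsingular form of degree $d$ with
\begin{equation}\label{ConditionG}
G^{p-1-N}\in(x_3^p,\ldots,x_d^p).
\end{equation}
Then $f(x_1,x_2)+G$ defines a Calabi--Yau hypersurface of infinite height.
\item[\rm(2)] The nonsingular form $G_0=f(x_3,x_4)+\sum_{i=5}^d x_i^d$ satisfies
\eqref{ConditionG}, except possibly when $d=5$ and $p\equiv2\pmod5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a+b=p-2$, then $a\ge N$ or $b\ge p-1-N$. Hence every term of the binomial
expansion of $(f(x_1,x_2)+G)^{p-2}$ lies in $\m^{[p]}$, and
Proposition \ref{Criterion} applies.

(2) The form $G_0^{p-1-N}$ is a linear combination of products $f(x_3,x_4)^aM$,
where $M$ is a monomial in $x_5,\ldots,x_d$. Suppose that one such product is not
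in $(x_3^p,\ldots,x_d^p)$. Then $a\le N-1$ and $\deg M\le(d-4)(p-1)$, so
\[
d(p-1-N)\le d(N-1)+(d-4)(p-1).
\]
After substituting $dN=2p-\rho$, this becomes
\[
d+2\rho\le4 .
\]
As $d\ge4$, we get $\rho\le0$. Moreover $\rho\ne0$, since $4\le d<p$ implies
$d\nmid2p$. Thus $\rho=-1$ and $d\le6$. Now $dN=2p+1$ is odd, so $d=5$ and
$p\equiv2\pmod5$.
\end{proof}

For example, let $d=5$ and $p=11$, so that the Fermat quintic has height one.
Here $N=4$, and $f=x^5+xy^4$ satisfies \eqref{Gap}. Thus the quintic threefold
$x_1^5+x_1x_2^4+x_3^5+x_3x_4^4+x_5^5=0$ has infinite height in characteristic $11$.

\begin{proof}[Proof of Theorem \ref{Main}]
We distinguish three cases.

\smallskip
\noindent{\it Case 1: $p>d$.}
By Lemma \ref{Sums}, only $d=5$ with $p\equiv2\pmod5$ remains. Take the Fermat
quintic. In Lemma \ref{Delsarte} we have $\gamma_i=1/5$ and $L_2=4$, so the height
is infinite.

\smallskip
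\noindent{\it Case 2: $p<d$ and $p\nmid d$.}
Take the Fermat hypersurface, for which $\gamma_i=1/d$. If $p\ge3$, then
$L_1=p\ge3$. If $p=2$, then $d\ge5$ and $L_2=4$. Lemma \ref{Delsarte} applies in
both situations.

\smallskip
\noindent{\it Case 3: $p\mid d$.}
We use Gabber's smooth equation (cf.\ \cite[\S11.4]{KS})
\[
F=x_1^{d-1}x_2+x_2^{d-1}x_3+\cdots+x_{d-1}^{d-1}x_d+x_d^d .
\]
To check smoothness, note that $\partial F/\partial x_d=x_{d-1}^{d-1}$ and
$\partial F/\partial x_i=x_{i-1}^{d-1}-x_i^{d-2}x_{i+1}$ for $1<i<d$.
At a singular point these equations give successively $x_{d-1}=\cdots=x_1=0$,
and then $F=0$ gives $x_d=0$, which is impossible.

The exponent vectors of $F$ are linearly independent, and the numbers $\gamma_i$
are determined by
\[
(d-1)\gamma_1=1,\qquad \gamma_{i-1}+(d-1)\gamma_i=1\quad(1<i<d),\qquad
\gamma_{d-1}+d\gamma_d=1 .
\]
Hence $0<\gamma_i\le1/(d-1)$ for all $i$, and $L_j=p^j$ whenever $p^j<d-1$.
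If $3\le p<d$, then $p\le d/2<d-1$, so $L_1=p\ge3$. If $p=2$ and $d\ge6$, then
$L_2=4$. If $p=2$ and $d=4$, then
\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)
=\left(\frac13,\frac29,\frac7{27},\frac5{27}\right),
\]
and $2^9\equiv-1\pmod{27}$ gives $L_9=\sum_i(1-\gamma_i)=3$.
Lemma \ref{Delsarte} settles all of these possibilities.

Finally, let $p=d\ge5$. Consider a product of terms of $F$ which does not lie in
$\m^{[p]}$. It cannot involve $x_d^p$. Of the other $p-1$ terms, it cannot involve
one twice or two consecutive ones. It therefore has at most $(p-1)/2<p-2$ factors.
Thus $F^{p-2}\in\m^{[p]}$, and Proposition \ref{Criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Apply Theorem \ref{Main} with $k=\overline{\F}_p$, and let $X$ be a model of the
resulting hypersurface over a finite field $\F_q$. By Yobuko \cite{Yobuko},
a Calabi--Yau variety is quasi-$F$-split if and only if its height is finite.
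This gives the first assertion.

The Cartier module of $\Phi_{X_k}$ is $H^n(X_k,W\mathcal O)$ by \cite{AM}, and it
is killed by $p$ because $\Phi_{X_k}$ is additive. By \cite[II.3.5]{Illusie}, the
space $H^n(X_k,W\mathcal O)\otimes\mathbb{Q}$ is the part of rational crystalline
cohomology in degree $n$ with slopes less than $1$. Hence all slopes in degree $n$
are at least $1$. The same holds in every other positive degree, where the rational
cohomology is zero or spanned by a power of the hyperplane class. The congruence
now follows from the Lefschetz trace formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dimension}]
Put $R'=k[x_3,\ldots,x_d]/(x_3^p,\ldots,x_d^p)$. Condition \eqref{ConditionG} is
the vanishing of an element of $R'$ of degree $d(p-1-N)$. The multiplication
pairing identifies this graded piece with the dual of the piece of degree
\[
(d-2)(p-1)-d(p-1-N)=2-\rho\le3 .
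\]
So \eqref{ConditionG} consists of at most $\binom d3$ equations on the space of
forms of degree $d$ in $d-2$ variables, which has dimension $\binom{2d-3}{d}$.
By Lemma \ref{Sums} (2), these equations have the nonsingular solution $G_0$.
An irreducible component of the solution set through $G_0$ has dimension at least
$\binom{2d-3}{d}-\binom d3$, and its nonsingular members form a dense open subset.
By Lemma \ref{Sums} (1), the closed embedding $G\mapsto f(x_1,x_2)+G$ sends this
subset to forms defining Calabi--Yau hypersurfaces of infinite height.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
Artin, M.\ and Mazur, B.:
\textit{Formal groups arising from algebraic varieties},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 10} (1977), 87--131.

\bibitem{BGHM}
Batubara, R., Garzella, J.~J., Huang, Y.\ and Mellberg, M.:
\textit{Newton strata realization for hypersurfaces via explicit $p$-adic cohomology},
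arXiv:2602.24155 (2026).

\bibitem{BV}
Beukers, F.\ and Vlasenko, M.:
\textit{Dwork crystals I},
arXiv:1903.11155 (2019).

\bibitem{Deuring}
Deuring, M.:
\textit{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper},
Abh. Math. Sem. Univ. Hamburg {\bf 14} (1941), 197--272.

\bibitem{GK}
van der Geer, G.\ and Katsura, T.:
\textit{On the height of Calabi--Yau varieties in positive characteristic},
Doc. Math., Extra Volume for Kazuya Kato's fiftieth birthday (2003), 97--113.

\bibitem{Goto}
Goto, Y.:
\textit{A note on the formal groups of weighted Delsarte threefolds},
SIGMA {\bf 14} (2018).

\bibitem{Haz}
Hazewinkel, M.:
\textit{Formal Groups and Applications},
Academic Press, 1978.

\bibitem{HNWZ}
Hern\'andez, D.~J., N\'u\~nez-Betancourt, L., Witt, E.~E.\ and Zhang, W.:
\textit{$F$-pure thresholds of homogeneous polynomials},
Michigan Math. J. {\bf 65} (2016), 57--87.

\bibitem{Illusie}
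Illusie, L.:
\textit{Complexe de de Rham--Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 501--661.

\bibitem{Inose}
Inose, H.:
\textit{On certain Kummer surfaces which can be realized as non-singular quartic
surfaces in $\bbP^3$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 23} (1976), 545--560.

\bibitem{Jou}
Jouanolou, J.-P.:
\textit{Th\'eor\`emes de Bertini et applications},
Progress in Mathematics {\bf 42}, Birkh\"auser, 1983.

\bibitem{KS}
Katz, N.~M.\ and Sarnak, P.:
\textit{Random Matrices, Frobenius Eigenvalues, and Monodromy},
Amer. Math. Soc. Colloq. Publ. {\bf 45}, 1999.

\bibitem{KTY}
Kawakami, T., Takamatsu, T.\ and Yoshikawa, S.:
\textit{Fedder type criteria for quasi-$F$-splitting},
arXiv:2204.10076 (2022).

\bibitem{Monsky}
Monsky, P.:
\textit{Mason's theorem and syzygy gaps},
J. Algebra {\bf 303} (2006), 373--381.

\bibitem{Ogus}
Ogus, A.:
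\textit{On the Hasse locus of a Calabi--Yau family},
Math. Res. Lett. {\bf 8} (2001), 35--41.

\bibitem{SK}
Shioda, T.\ and Katsura, T.:
\textit{On Fermat varieties},
Tohoku Math. J. (2) {\bf 31} (1979), 97--115.

\bibitem{SV}
Smith, K.~E.\ and Vraciu, A.:
\textit{Values of the $F$-pure threshold for homogeneous polynomials},
J. London Math. Soc. (2) {\bf 108} (2023).

\bibitem{Stienstra}
Stienstra, J.:
\textit{Formal group laws arising from algebraic varieties},
Amer. J. Math. {\bf 109} (1987), 907--925.

\bibitem{VZ}
Viehweg, E.\ and Zuo, K.:
\textit{Complex multiplication, Griffiths--Yukawa couplings, and rigidity for
families of hypersurfaces},
J. Algebraic Geom. {\bf 14} (2005), 481--528.

\bibitem{Yobuko}
Yobuko, F.:
\textit{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in
characteristic $p$},
Math. Z. {\bf 292} (2019), 307--316.

\end{thebibliography}
\end{document}
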